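\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dn}{\mathbin{\triangleleft}}
\DeclareMathOperator{\Conv}{Conv}

\title{Coxeter elements and regular subdivisions of Kac--Moody moment polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knutson, Sanchez and Sherman-Bennett conjectured that, for every Coxeter element $c$, the moment polyhedron of a Kac--Moody flag variety has a locally finite subdivision into the polytopes of the Bruhat intervals $[w,wc]$ with $wc$ length-additive. We prove this conjecture, together with its analogue for every Coxeter group of finite rank. We also show that the subdivision is always regular. The height function is explicit and is constructed by a reduction to rank two. As a consequence, we obtain regular subdivisions of the moment polyhedra of partial flag varieties.
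\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The permutahedron is the moment polytope both of the flag variety and of the closure of a general torus orbit in it. Degenerating this orbit closure cuts the permutahedron into pieces. The first pieces to be understood were \emph{Bruhat interval polytopes}, the moment polytopes of Richardson varieties \cite{KW,TW}. In type $A$, a decomposition into combinatorial cubes of this kind goes back to \cite{HHMP}. It mirrors the formula of Anderson--Tymoczko \cite{AT} for the class of the permutahedral variety. Knutson, Sanchez and Sherman-Bennett \cite{KSS} have shown, by degenerating Lusztig varieties, that each Coxeter element $c$ of a finite Weyl group gives such a subdivision. Its cells come from the intervals $[w,wc]$ with $\ell(wc)=\ell(w)+\ell(c)$.

They conjecture that the same cells subdivide the unbounded moment polyhedron of any Kac--Moody flag variety \cite[Conjecture 7.1]{KSS}, and they illustrate this for $\widehat{\mathrm{SL}}_2$. Their proof does not carry over. As they observe, the thin flag variety has no torus orbit whose closure has the whole polyhedron as its moment image, so the variety to be degenerated is missing. The aim of this paper is to prove the conjecture. We construct directly a convex function whose domains of linearity are the predicted cells. No group or flag variety is needed for this, and the argument applies to all Coxeter groups.

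\subsection{Results}

Let $W$ be a Coxeter group with simple reflections $s_1,\dots,s_n$, where $n\geq1$, and let $c=s_1s_2\cdots s_n$. The numbering is arbitrary, so $c$ is an arbitrary Coxeter element. Let $W$ act on a real vector space $V$ with linearly independent simple roots $\alpha_i$ and linearly independent simple coroots $\alpha_i^\vee$, as in \S\ref{sec:notation}. For a dominant $\lambda\in V$, put
\[
P(\lambda)=\Conv(W\lambda).
\]

\begin{defn}
Let $\cA$ be the set of $w\in W$ with $\ell(wc)=\ell(w)+n$. For $w\in\cA$, put
\[
P_w(\lambda)=\Conv\{x\lambda\mid w\leq x\leq wc\}.
\]
\end{defn}

A \emph{subdivision} of an $n$-dimensional convex set $P\subset V$ is a family of $n$-dimensional polytopes with union $P$, any two of which meet in a common proper face (possibly empty). It is \emph{locally finite} if each bounded subset of $V$ meets only finitely many of them. It is \emph{regular} if its members are the maximal domains of linearity of a convex function on $P$.

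\begin{thm}[``Subdivision'', Theorem \ref{thm:main}]\label{intro:main}
Let $\lambda$ be dominant and regular. Then the polytopes $P_w(\lambda)$, for $w\in\cA$, form a locally finite regular subdivision of $P(\lambda)$.
\end{thm}

Suppose that $W$ is the Weyl group of a Kac--Moody group $G$, and let $\Phi_T$ be the moment map of $G/B$ for a regular dominant weight $\lambda$. The moment image of an irreducible projective $T$-variety is the convex hull of the images of its fixed points. Thus the Richardson variety $X_w^{wc}$ has image $P_w(\lambda)$, and the union $G/B$ of the Schubert varieties has image $P(\lambda)$. We obtain the conjecture in full, with no symmetrizability hypothesis.

\begin{cor}[{\cite[Conjecture 7.1]{KSS}}]
Let $G$ be a Kac--Moody group of finite rank and let $c$ be a Coxeter element. Then $\Phi_T(G/B)$ has a locally finite subdivision into the polytopes $\Phi_T(X_w^{wc})$ with $wc$ length-additive.
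\end{cor}

The convex function can be written down. Let $\omega_i$ be fundamental weights, let $\gamma\in V^*$ take the value $1$ on each simple root, and put
\begin{equation}\label{eq:nu}
\nu_i=\omega_i+\sum_{j>i}\langle\alpha_i,\alpha_j^\vee\rangle\,\omega_j .
\end{equation}
For a reduced expression $x=s_{i_1}\cdots s_{i_l}$ with prefixes $x_k=s_{i_1}\cdots s_{i_k}$, define
\begin{equation}\label{eq:H}
H(x)=\sum_{k=1}^{l}\langle \nu_{i_k}-x_{k-1}\nu_{i_k},\gamma\rangle\,\langle x\lambda,x_{k-1}\alpha_{i_k}^\vee\rangle .
\end{equation}

\begin{thm}[``Explicit heights'', cf.~Theorem \ref{thm:main}]\label{intro:heights}
The number $H(x)$ does not depend on the reduced expression. If $\lambda$ is dominant and regular, then for each $w\in\cA$ there is an affine function $A_w$ such that
\[
A_w(x\lambda)\leq H(x)\qquad\text{for all }x\in W,
\]
with equality if and only if $w\leq x\leq wc$.
\end{thm}

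\begin{rmk}
\begin{enumerate}
\item For finite Weyl groups, the existence of the subdivision is due to \cite{KSS}. We do not use that result. To our knowledge, regularity was previously known only in certain classical types.
\item For finite $W$, Defant, Sherman-Bennett and Williams \cite{DSW} triangulate the permutahedron using maximal chains in the intervals $[w,wc]$. We work with the same simplices for arbitrary $W$.
\item When $W$ is infinite, it is part of Theorem \ref{intro:main} that $P(\lambda)$ is closed.
\end{enumerate}
\end{rmk}

The heights depend linearly on $\lambda$, while the linear part of $A_w$ does not depend on $\lambda$ at all. This lets us move $\lambda$ to the walls of the dominant chamber, which covers the varieties $G/Q$ with $Q$ a parabolic subgroup of finite type.

\begin{thm}[``Singular weights'', Theorem \ref{thm:singular}]
Let $\lambda$ be dominant with finite stabilizer, and suppose that $P(\lambda)$ has dimension $n$. Then those $P_w(\lambda)$ which have dimension $n$ form a locally finite regular subdivision of $P(\lambda)$.
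\end{thm}

\subsection{Methods: reduction to rank two and wall-crossing}

We construct $n$ functions on $W$ at once, one for each fundamental weight, as the solution of a linear recursion along the edges of the weak order. This recursion is a tropical form of the $QQ$-system attached to a Coxeter element in \cite{FKSZ}, which is related to the identity for generalized minors in \cite{FZ}. We need no results about either. The recursion is overdetermined, but its consistency can be tested on the parabolic subgroups of rank two. There it follows from the invariance of the identity tensor.

We then prove two local statements. First, $H$ is affine on each interval $[w,wc]$. This goes by an induction in which the interval is moved down through the letters of $c$, one at a time. Second, if $u=rw$ covers $w$ and the two cells are adjacent, then the slope of $H$ along the root of the reflection $r$ changes by exactly the height of that root.

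To pass from local to global, we follow a line segment through the simplices spanned by maximal chains. Each facet of such a simplex either lies in a coset of a proper parabolic subgroup, and so in the boundary of $P(\lambda)$, or has another simplex on its other side. Following segments proves at the same time that the cells cover $P(\lambda)$ and that the heights are convex.

\subsection{Overview}

In \S\ref{sec:prelim} we collect facts on the Bruhat order and on the position of short intervals in $V$. In \S\ref{sec:heights} we construct the height function and prove the two local statements (Propositions \ref{prop:vanish} and \ref{prop:wall}). The theorems above are proved in \S\ref{sec:main}.

\subsection{Notation}\label{sec:notation}

\subsubsection{Coxeter groups}
We write $\ell$ for the length, $\leq$ for the Bruhat order, and $m_{ij}$ for the order of $s_is_j$. For $J\subset\{1,\dots,n\}$, let $W_J$ be the subgroup generated by the $s_j$ with $j\in J$, and let $c_J$ be the product of these $s_j$ in increasing order of $j$. Let $W^{(k)}$ be the subgroup generated by the $s_j$ with $j\neq k$. For a simple reflection $s$, put
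\[
x*s=\max(x,xs),\qquad x\dn s=\min(x,xs).
\]
Iterated operations are read from left to right, and $x*c$ means $x*s_1*\cdots*s_n$. Thus $w*c=wc$ for $w\in\cA$.

\subsubsection{Roots and weights}
Let $(a_{ij})$ be either a generalized Cartan matrix with Weyl group $W$, or the matrix $(-2\cos(\pi/m_{ij}))$. Let $V$ be a finite-dimensional real vector space with linearly independent $\alpha_1,\dots,\alpha_n\in V$ and linearly independent $\alpha_1^\vee,\dots,\alpha_n^\vee\in V^*$ such that $\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$. The group $W$ acts by $s_iv=v-\langle v,\alpha_i^\vee\rangle\alpha_i$, and contragrediently on $V^*$. Fix $\omega_i\in V$ and $\gamma\in V^*$ with $\langle\omega_i,\alpha_j^\vee\rangle=\delta_{ij}$ and $\langle\alpha_i,\gamma\rangle=1$.

We use the standard properties of real roots (\cite[Chapter 4]{BB}, \cite[Chapters 3 and 5]{Kac}). Each reflection $r$ has a positive root $\beta$ and a coroot $\beta^\vee$, and $rv=v-\langle v,\beta^\vee\rangle\beta$. The root $\beta$ is a nonnegative combination of simple roots, and $\langle\beta,\gamma\rangle\geq1$. If $x<rx$, then $x^{-1}\beta^\vee$ is a nonzero nonnegative combination of simple coroots.

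For $\lambda\in V$, write $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$. We call $\lambda$ \emph{dominant} if all $\lambda_i\geq0$, and \emph{dominant and regular} if all $\lambda_i>0$. The orbit $W\lambda$ lies in the $n$-dimensional affine space $E=\lambda+\sum_i\R\alpha_i$. Interiors and hyperplanes are always taken in $E$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Bruhat order}

We will use the following facts. See \cite[Theorem 2.2.6, Propositions 2.2.7 and 2.5.1, Lemma 2.7.3]{BB}.

\begin{lemma}\label{lem:bruhat}
\begin{enumerate}
\item\label{it:lift} For a simple reflection $s$, the maps $x\mapsto x*s$ and $x\mapsto x\dn s$ preserve the Bruhat order. So do $x\mapsto\max(x,sx)$ and $x\mapsto\min(x,sx)$.
\item\label{it:coset} If $u\leq x\leq v$ and $uW_J=vW_J$, then $x\in uW_J$.
\item\label{it:thin} The Bruhat order is graded by $\ell$, and an interval of length two has exactly two elements besides its endpoints.
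\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cox}
\begin{enumerate}
\item\label{it:moved} The vectors $\omega_i-c_J\omega_i$, for $i\in J$, form a basis of $\sum_{j\in J}\R\alpha_j$.
\item\label{it:nu} The vectors $\nu_i$ of \eqref{eq:nu} satisfy $c\alpha_i=c\nu_i-\nu_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in J$, we have $\omega_i-c_J\omega_i=c_{J'}\alpha_i$ with $J'=\{j\in J\mid j<i\}$. This vector lies in $\alpha_i+\sum_{j\in J'}\R\alpha_j$, which proves \eqref{it:moved}.

The vector $\nu_i=\omega_i+\sum_{j>i}a_{ji}\omega_j$ is fixed by $s_j$ for $j<i$. We have $s_i\nu_i=\nu_i-\alpha_i$, and this vector is fixed by $s_j$ for $j>i$. Hence $c^{-1}\nu_i=\nu_i-\alpha_i$, which is \eqref{it:nu}.
\end{proof}

\subsection{The geometry of a regular orbit}

In this subsection $\lambda$ is dominant and regular. If $r$ is a reflection with positive root $\beta$ and $x<rx$, then
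\begin{equation}\label{eq:edge}
x\lambda-rx\lambda=\langle x\lambda,\beta^\vee\rangle\beta,\qquad \langle x\lambda,\beta^\vee\rangle>0 .
\end{equation}
For a reduced expression $x=s_{i_1}\cdots s_{i_l}$ with prefixes $x_k$, we have
\begin{equation}\label{eq:depth}
\lambda-x\lambda=\sum_{k=1}^l\lambda_{i_k}\,x_{k-1}\alpha_{i_k},
\end{equation}
and the roots $x_{k-1}\alpha_{i_k}$ are positive.

\begin{lemma}\label{lem:orbit}
\begin{enumerate}
\item\label{it:extreme} The points $x\lambda$ are distinct, and they are extreme points of $P(\lambda)$.
\item\label{it:boundary} If $J\neq\{1,\dots,n\}$ and $u\in W$, then $\Conv(uW_J\lambda)$ does not meet the interior of $P(\lambda)$.
\item\label{it:locfin} A bounded subset of $V$ meets $P_w(\lambda)$ for only finitely many $w\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:depth}, $\langle\lambda-x\lambda,\gamma\rangle\geq\ell(x)\min_i\lambda_i$. This gives \eqref{it:locfin}. It also shows that $\lambda$ has trivial stabilizer and is the only point of $P(\lambda)$ at which $\gamma$ is maximal. Translating by $W$ gives \eqref{it:extreme}.

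For \eqref{it:boundary} we may take $u=1$. Choose $i\notin J$. The coefficient of $\alpha_i$ in $\lambda-p$ is a nonconstant affine function of $p\in E$. By \eqref{eq:depth}, it is nonnegative on $P(\lambda)$ and zero on $W_J\lambda$.
\end{proof}

The next lemma says that the two middle elements of an interval of length two lie on opposite sides of the line through its endpoints.

\begin{lemma}\label{lem:diamond}
Let $[x,z]=\{x,y,y',z\}$ be an interval of length two. Then there are $t,t'>0$ such that
\[
t(y\lambda-x\lambda)+t'(y'\lambda-x\lambda)\in\R(z\lambda-x\lambda).
\]
\end{lemma}

\begin{proof}
We induct on $\ell(z)$, using Lemma \ref{lem:bruhat}\eqref{it:lift} throughout. Choose a simple reflection $s$ with $sz<z$, and let $\alpha$ be its root. By \eqref{eq:edge}, $sz\lambda-z\lambda$ is a positive multiple of $\alpha$. So $sz\lambda-x\lambda$ is congruent to a positive multiple of $\alpha$ modulo $\R(z\lambda-x\lambda)$.

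Suppose that $sx>x$. Then $sx\leq z$ and $x\leq sz$, so $\{y,y'\}=\{sx,sz\}$. Since $sx\lambda-x\lambda$ is a negative multiple of $\alpha$, the lemma holds.

Suppose now that $sx<x$. If $sy<y$ and $sy'<y'$, then $[sx,sz]=\{sx,sy,sy',sz\}$, and we apply $s$ to the relation for this interval. Otherwise we may assume that $sy>y$. Then $sy\leq z$, so $y=sz$. As $y'\neq y$, we must have $sy'<y'$. It follows that $[sx,sz]=\{sx,x,sy',sz\}$. Applying $s$ to the relation for this interval gives $t,t'>0$ with
\[
t(sx\lambda-x\lambda)+t'(y'\lambda-x\lambda)\in\R(z\lambda-x\lambda).
\]
Here $sx\lambda-x\lambda$ is a positive multiple of $\alpha$. After rescaling $t$, we can therefore replace it by $y\lambda-x\lambda$.
\end{proof}

\begin{defn}
A \emph{chain simplex with label} $w\in\cA$ is the convex hull of $x_0\lambda,\dots,x_n\lambda$, where $w=x_0<x_1<\dots<x_n=wc$ is a maximal chain in $[w,wc]$.
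\end{defn}

\begin{lemma}\label{lem:simplex}
A chain simplex is a simplex of dimension $n$. In particular, $P_w(\lambda)$ has dimension $n$ for all $w\in\cA$.
\end{lemma}

\begin{proof}
Write $x_k=r_kx_{k-1}$, where $r_k$ is a reflection with root $\beta_k$. Then $wcw^{-1}=r_n\cdots r_1$, so the image of $1-wcw^{-1}$ lies in the span of the $\beta_k$. This image has dimension at least $n$ by Lemma \ref{lem:cox}\eqref{it:moved}. Hence the $\beta_k$ are linearly independent, and the lemma follows from \eqref{eq:edge}.
\end{proof}

\section{The height function}\label{sec:heights}

\subsection{Systems of functions}

\begin{defn}
A \emph{system} is a tuple $d=(d_1,\dots,d_n)$ of real functions on $W$ such that $d_i(xs_j)=d_i(x)$ whenever $j\neq i$. We say that $d$ \emph{vanishes at} $x$ if all $d_i(x)$ are zero. We put
\[
(L_id)(x)=d_i(x)+d_i(xs_i)+\sum_{j\neq i}a_{ji}\,d_j(x).
\]
A system is \emph{affine, with slope} $\eta\in V^*$, if $d_i(x)=\langle x\omega_i,\eta\rangle+b_i$ for some constants $b_i$.
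\end{defn}

Note that $(L_id)(xs_i)=(L_id)(x)$, so $L_id$ is determined by its values at the $x$ with $x<xs_i$. The values of $d$ at $x$ and the number $(L_id)(x)$ determine the values of $d$ at $xs_i$. Hence a system is determined by the functions $L_id$ and its values at a single element.

\begin{lemma}\label{lem:affine}
A system $d$ is affine if and only if all the functions $L_id$ are constant. For any $w\in W$, there is an affine system with any prescribed values at $w$ and any prescribed constants $L_id$.
\end{lemma}

\begin{proof}
The vector $\omega_i+s_i\omega_i+\sum_{j\neq i}a_{ji}\omega_j$ pairs to zero with every simple coroot, so it is fixed by $W$. Thus $L_id$ is constant when $d$ is affine. In that case, for any $w$,
\begin{equation}\label{eq:Laff}
L_id=\sum_{j=1}^n a_{ji}\,d_j(w)-\langle w\alpha_i,\eta\rangle .
\end{equation}
The vectors $w\alpha_i$ are linearly independent, so $\eta$ and the $b_i$ can be chosen to give any values to the $d_j(w)$ and the $L_id$. A system with constant $L_id$ therefore coincides with an affine one.
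\end{proof}

We now encode a system by a single function with values in $V^\vee=\sum_i\R\alpha_i^\vee$. This is the usual passage from the facet data of a pseudo-Weyl polytope to its vertices, as in \cite{Kam}. Given $d$, put $M(x)=\sum_jd_j(x)\,x\alpha_j^\vee$. Since $s_i\alpha_j^\vee=\alpha_j^\vee-a_{ji}\alpha_i^\vee$, we have
\begin{equation}\label{eq:M}
M(xs_i)-M(x)=-(L_id)(x)\,x\alpha_i^\vee .
\end{equation}
Conversely, let $M:W\to V^\vee$ satisfy $M(xs_i)-M(x)\in\R\,x\alpha_i^\vee$ for all $x$ and $i$. Then $d_j(x)=\langle x\omega_j,M(x)\rangle$ is a system which gives back $M$. This proves the following criterion.

\begin{lemma}\label{lem:criterion}
Suppose given a real number $R_i(x)$ for each pair $(x,i)$ with $x<xs_i$. There is a system with $(L_id)(x)=R_i(x)$ for all such pairs if and only if, for every $x\in W$, the sum
\[
\sum_{k=1}^lR_{i_k}(x_{k-1})\,x_{k-1}\alpha_{i_k}^\vee
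\]
is independent of the reduced expression $x=s_{i_1}\cdots s_{i_l}$.
\end{lemma}

\subsection{Reduction to rank two}

\begin{prop}\label{prop:exist}
For each $w\in W$ there is a unique system $d^w$ which vanishes at $w$ and satisfies
\begin{equation}\label{eq:rec}
(L_id^w)(x)=\langle x\nu_i-w\nu_i,\gamma\rangle\qquad\text{whenever }x<xs_i .
\end{equation}
The difference of any two of these systems is affine.
\end{prop}

\begin{proof}
By Lemma \ref{lem:affine}, it is enough to verify the criterion of Lemma \ref{lem:criterion} for $R_i(x)=\langle x\nu_i,\gamma\rangle$. Any two reduced expressions of an element are related by braid moves. So fix $i<j$ with $m=m_{ij}<\infty$, and let $w_0$ be the longest element of $W_{\{i,j\}}$. It suffices to show that the tensor
\begin{equation}\label{eq:tensor}
\sum_{k=1}^m x_{k-1}\big(\nu_{i_k}\otimes\alpha_{i_k}^\vee\big)\in V\otimes V^*
\end{equation}
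is the same for the two reduced expressions of $w_0$. Indeed, the terms affected by a braid move are obtained from it by acting with the preceding prefix and pairing the first factor with $\gamma$.

The criterion holds for arbitrary constants $R_i$, by Lemma \ref{lem:affine}. We may therefore change $\nu_i$ and $\nu_j$ in \eqref{eq:tensor} by vectors fixed by $W_{\{i,j\}}$. As $m$ is finite, $V$ is the direct sum of the plane $U=\R\alpha_i+\R\alpha_j$ and the space of such vectors. Let $\overline\omega_i,\overline\omega_j$ be the basis of $U$ dual to $\alpha_i^\vee,\alpha_j^\vee$. The pairings of $\nu_i$ with these two coroots are $(1,a_{ji})$, and those of $\nu_j$ are $(0,1)$. So we may replace
\[
\nu_i\ \text{ by }\ \alpha_i-\overline\omega_i=-s_i\overline\omega_i,\qquad \nu_j\ \text{ by }\ \overline\omega_j .
\]
Put $\theta_i=\overline\omega_i\otimes\alpha_i^\vee$ and $\theta_j=\overline\omega_j\otimes\alpha_j^\vee$. The $k$-th term of \eqref{eq:tensor} becomes $x_k\theta_i$ if $i_k=i$, and $x_{k-1}\theta_j$ if $i_k=j$.

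The tensor $\pi=\theta_i+\theta_j$ is the projection onto $U$, so it is fixed by $W_{\{i,j\}}$. Hence a letter $s_i$ followed by a letter $s_j$ contributes $\pi$. The only other contributions are $\theta_j$ from an initial letter $s_j$ and $w_0\theta_i$ from a final letter $s_i$.

If $m$ is even, then $w_0\theta_i=\theta_i$, and both sums equal $\frac m2\pi$. If $m$ is odd, then $w_0\theta_i=\theta_j$, and both sums equal $\frac{m-1}2\pi+\theta_j$.
\end{proof}

For $w\in W$, fix a slope $\eta_w$ of the affine system $d^1-d^w$. For $\lambda\in V$, write $d^w_\lambda=\sum_i\lambda_id_i^w$, and put $H=d^1_\lambda$. If $M$ is the function attached to $d^1$, then $H(x)=\langle x\lambda,M(x)\rangle$. By \eqref{eq:M} and \eqref{eq:rec}, this is the sum \eqref{eq:H}, which is therefore independent of the reduced expression.

Since $\lambda-\sum_i\lambda_i\omega_i$ is fixed by $W$, there is an affine function $A_w$ on $E$, with linear part $\eta_w$, such that
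\begin{equation}\label{eq:A}
H(x)-A_w(x\lambda)=d^w_\lambda(x)\qquad\text{for all }x\in W.
\end{equation}

\begin{exam}
In type $A_2$ we have $\nu_1=\omega_1-\omega_2$, $\nu_2=\omega_2$ and $\cA=\{1,s_2\}$. The function $d^1_\lambda$ is zero on $[1,s_1s_2]$ and equals $\lambda_1$ at the other two elements. The function $d^{s_2}_\lambda$ is zero on $[s_2,s_2s_1s_2]$ and equals $\lambda_2$ at the other two elements. Thus the hexagon is cut along the diagonal from $s_2\lambda$ to $s_1s_2\lambda$.
\end{exam}

\subsection{Vanishing on intervals}

For the induction, it is important that $w$ is not required to lie in $\cA$ in the next statement.

\begin{prop}\label{prop:vanish}
For every $w\in W$, the system $d^w$ vanishes on $[w,w*c]$.
\end{prop}

\begin{proof}
We induct on $\ell(w)$. Write $d=d^w$, and define a second system $e$ by
\[
e_i(x)=d_i(x)+\langle w\omega_i-x\omega_i,\gamma\rangle .
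\]
It also vanishes at $w$. By the definition of $\nu_k$, equation \eqref{eq:rec} reads
\begin{equation}\label{eq:mixed}
e_k(x)+d_k(xs_k)+\sum_{j<k}a_{jk}\,d_j(x)+\sum_{j>k}a_{jk}\,e_j(x)=0\qquad\text{for }x<xs_k .
\end{equation}
For $0\leq k\leq n$, let $N_k$ be the set of common zeros of $d_1,\dots,d_k,e_{k+1},\dots,e_n$. We want to show that $[w,w*c]\subset N_n$. We have two rules.
\begin{enumerate}
\item[(a)] If $x<xs_k$, then $x\in N_{k-1}$ if and only if $xs_k\in N_k$. This follows from \eqref{eq:mixed}, because the components of index $j\neq k$ take the same values at $x$ and $xs_k$.
\item[(b)] If $x\in wW^{(k)}$, then $x\in N_{k-1}$ if and only if $x\in N_k$. Indeed, $d_k(x)=e_k(x)=0$.
\end{enumerate}

Define elements $p_k$ and $q_k$ by
\[
p_0=w,\quad p_k=p_{k-1}*s_k,\qquad q_n=w,\quad q_{k-1}=q_k\dn s_k .
\]
Then $q_k\leq w\leq p_k$, and $[q_n,p_n]=[w,w*c]$. Both $p_{k-1}$ and $q_k$ lie in $wW^{(k)}$. We claim that for $1\leq k\leq n$ and $x\in[q_k,p_k]$,
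\begin{equation}\label{eq:slide}
x\dn s_k\in[q_{k-1},p_{k-1}],\qquad\text{and}\qquad x\in N_k\iff x\dn s_k\in N_{k-1}.
\end{equation}
The first assertion follows from Lemma \ref{lem:bruhat}\eqref{it:lift}, since $p_k\dn s_k\leq p_{k-1}$. If $xs_k<x$, the second assertion is (a). If $xs_k>x$, then $q_k\leq x\leq p_{k-1}$. So $x\in wW^{(k)}$ by Lemma \ref{lem:bruhat}\eqref{it:coset}, and the second assertion is (b).

By \eqref{eq:slide}, it remains to show that $e$ vanishes on $[q_0,w]$. This is clear if $q_0=w$, so assume that $q_0<w$. Applying \eqref{eq:slide} to $q_n,q_{n-1},\dots,q_1$ in turn shows that $e$ vanishes at $q_0$.

Let $J$ be the set of $k$ with $q_k\neq q_{k-1}$. Then $w=q_0c_J$. Moreover $w\leq q_0*c$, because $q_k\leq q_{k-1}*s_k$ for each $k$. By the inductive hypothesis, $d^{q_0}$ vanishes on $[q_0,w]$.

The system $e-d^{q_0}$ is affine, and it vanishes at $q_0$ and at $q_0c_J$. Its slope therefore annihilates all the vectors $q_0(\omega_i-c_J\omega_i)$. By Lemma \ref{lem:cox}\eqref{it:moved}, it annihilates $q_0\alpha_j$ for all $j\in J$. Hence $e-d^{q_0}$ vanishes on the coset $q_0W_J$. This coset contains $[q_0,w]$ by Lemma \ref{lem:bruhat}\eqref{it:coset}, so $e$ vanishes on $[q_0,w]$.
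\end{proof}

\subsection{Crossing a wall}

\begin{prop}\label{prop:wall}
Let $w,u\in\cA$, and suppose that $u$ covers $w$ and that $u\leq wc$. Write $u=rw$, and let $\beta$ be the positive root of the reflection $r$. Then $uc$ covers $wc$, and
\[
\langle\beta,\eta_u-\eta_w\rangle=-\langle\beta,\gamma\rangle .
\]
If $\lambda$ is dominant and regular, then $A_u-A_w$ vanishes at $x\lambda$ for all $x\in[u,wc]$, is negative at $w\lambda$, and is positive at $uc\lambda$.
\end{prop}

\begin{proof}
We have $uc=rwc$ and $\ell(uc)=\ell(wc)+1$, so $uc$ covers $wc$. The system $f=d^w-d^u$ is affine with slope $\eta=\eta_u-\eta_w$. By Proposition \ref{prop:vanish}, it vanishes on $[w,wc]\cap[u,uc]=[u,wc]$. In particular $\langle wc\omega_j,\eta\rangle=\langle u\omega_j,\eta\rangle$ for all $j$, and hence $\langle wc\nu_i,\eta\rangle=\langle u\nu_i,\eta\rangle$ for all $i$.

We compute $L_if$ in two ways. By \eqref{eq:rec},
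\[
L_if=\langle u\nu_i-w\nu_i,\gamma\rangle=-\langle w\nu_i,\beta^\vee\rangle\langle\beta,\gamma\rangle .
\]
By \eqref{eq:Laff} at the element $wc$, and Lemma \ref{lem:cox}\eqref{it:nu},
\[
L_if=-\langle wc\alpha_i,\eta\rangle=\langle w\nu_i-wc\nu_i,\eta\rangle=\langle w\nu_i-u\nu_i,\eta\rangle=\langle w\nu_i,\beta^\vee\rangle\langle\beta,\eta\rangle .
\]
The $\nu_i$ span the same space as the $\omega_i$, so $\langle w\nu_i,\beta^\vee\rangle\neq0$ for some $i$. Therefore $\langle\beta,\eta\rangle=-\langle\beta,\gamma\rangle$, and this number is negative.

By \eqref{eq:A}, $(A_u-A_w)(x\lambda)=\sum_i\lambda_if_i(x)$, which is zero for $x\in[u,wc]$. By \eqref{eq:edge}, $w\lambda-u\lambda$ is a positive multiple of $\beta$, and $uc\lambda-wc\lambda$ is a negative multiple of $\beta$. The two signs follow.
\end{proof}

\section{The main results}\label{sec:main}

In \S\ref{sec:adjacent} and \S\ref{sec:subdivision}, $\lambda$ is dominant and regular, and we write $P=P(\lambda)$ and $P_w=P_w(\lambda)$.

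\subsection{Adjacent simplices}\label{sec:adjacent}

\begin{prop}\label{prop:adjacent}
Let $\sigma$ be a chain simplex with label $w$, and let $\tau$ be a facet of $\sigma$ which meets the interior of $P$. Then there is a chain simplex $\sigma'$ which has $\tau$ as a facet and lies on the other side of the hyperplane spanned by $\tau$. It can be chosen so that its label $w'$ satisfies one of the following:
\begin{enumerate}
\item $w'=w$; or
\item $A_{w'}-A_w$ vanishes on that hyperplane and is positive on the open side containing the interior of $\sigma'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x_0<\dots<x_n$ be the chain of $\sigma$, and let $x_k\lambda$ be the vertex not in $\tau$.

Suppose that $0<k<n$. Define $\sigma'$ by replacing $x_k$ with the other middle element of $[x_{k-1},x_{k+1}]$. It has label $w$, and it lies on the other side of $\tau$ by Lemma \ref{lem:diamond}.

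Suppose that $k=0$, and put $u=x_1$. Write $u*c=uc_J$ with $\ell(u*c)=\ell(u)+\#J$. By Lemma \ref{lem:bruhat}\eqref{it:lift}, $u*c\geq w*c=wc$. If $\#J<n$, then comparing lengths gives $wc=uc_J$. In that case $x_1,\dots,x_n$ lie in $uW_J$, and $\tau$ misses the interior of $P$ by Lemma \ref{lem:orbit}\eqref{it:boundary}. So $\#J=n$, that is, $u\in\cA$. By Proposition \ref{prop:wall}, the chain $x_1<\dots<x_n<uc$ defines a simplex $\sigma'$ with the required properties.

Suppose finally that $k=n$. Put $v=x_{n-1}$ and $w'=v\dn s_n\dn\cdots\dn s_1$, and write $v=w'c_J$ with $\ell(v)=\ell(w')+\#J$. Since $v\leq wc$, Lemma \ref{lem:bruhat}\eqref{it:lift} gives $w'\leq w$. If $\#J<n$, then comparing lengths gives $w'=w$. In that case $x_0,\dots,x_{n-1}$ lie in $wW_J$, which is again impossible. So $w'\in\cA$, $w'c=v$, and $w$ covers $w'$. By Proposition \ref{prop:wall} for the pair $(w',w)$, the chain $w'<x_0<\dots<x_{n-1}$ defines a simplex $\sigma'$ with the required properties.
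\end{proof}

Call a point of the interior of $P$ \emph{generic} if it lies on no hyperplane spanned by a facet of a chain simplex. There are countably many such hyperplanes, so the generic points are dense in every $n$-dimensional convex subset of $P$.

\begin{cor}\label{cor:walk}
Let $w\in\cA$ and let $p$ be a generic point. Then there is $w'\in\cA$ with $p\in P_{w'}$ such that either $w'=w$ or $A_w(p)<A_{w'}(p)$.
\end{cor}

\begin{proof}
Let $\sigma_0$ be a chain simplex with label $w$. Choose $q$ in the interior of $\sigma_0$ such that the segment $[q,p]$ meets no face of codimension two of any chain simplex. This only excludes $q$ from countably many hyperplanes. The segment lies in the interior of $P$.

Suppose that the segment meets the interior of a chain simplex $\sigma_k$ with label $w_k$, and that $p\notin\sigma_k$. Travelling towards $p$, the segment leaves $\sigma_k$ through the relative interior of a facet $\tau$, and $p$ lies strictly on the other side of $\tau$. Let $\sigma_{k+1}$ be the simplex given by Proposition \ref{prop:adjacent}, and let $w_{k+1}$ be its label. The segment enters the interior of $\sigma_{k+1}$. Moreover, either $w_{k+1}=w_k$ or $A_{w_k}(p)<A_{w_{k+1}}(p)$.

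The exit points advance strictly along the segment, so the $\sigma_k$ are distinct. By Lemma \ref{lem:orbit}\eqref{it:locfin}, the segment meets only finitely many chain simplices. The process therefore stops at a simplex containing $p$, and we take $w'$ to be its label.
\end{proof}

\subsection{The subdivision}\label{sec:subdivision}

The following result contains Theorems \ref{intro:main} and \ref{intro:heights}.

\begin{thm}\label{thm:main}
Let $\lambda$ be dominant and regular.
\begin{enumerate}
\item\label{it:cover} The polytopes $P_w$, for $w\in\cA$, form a locally finite subdivision of $P$.
\item\label{it:regular} The function $F=\sup_{w\in\cA}A_w$ is finite and convex on $P$. We have $F(x\lambda)=H(x)$ for all $x\in W$, and $P_w=\{p\in P\mid F(p)=A_w(p)\}$ for all $w\in\cA$.
\item\label{it:ineq} For $w\in\cA$ and $x\in W$, we have $d^w_\lambda(x)\geq0$, with equality if and only if $w\leq x\leq wc$.
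\end{enumerate}
\end{thm}

\begin{proof}
The family $(P_w)$ is locally finite by Lemma \ref{lem:orbit}\eqref{it:locfin}, so its union is closed in $E$. The union is contained in $P$, and it contains all generic points by Corollary \ref{cor:walk}. Hence it equals $P$.

We next show that
\begin{equation}\label{eq:lower}
A_w(x\lambda)\leq H(x)\qquad\text{for all }w\in\cA\text{ and }x\in W.
\end{equation}
Choose generic points $p_1,p_2,\dots$ converging to $x\lambda$, and apply Corollary \ref{cor:walk} to $w$ and each $p_k$. By local finiteness, we may pass to a subsequence for which the resulting element $w'$ is constant. Then $x\lambda\in P_{w'}$ and $A_w(x\lambda)\leq A_{w'}(x\lambda)$. By Lemma \ref{lem:orbit}\eqref{it:extreme}, $x$ lies in $[w',w'c]$. So $A_{w'}(x\lambda)=H(x)$ by Proposition \ref{prop:vanish} and \eqref{eq:A}. This proves \eqref{eq:lower}.

Let $w,w'\in\cA$. At each vertex $x\lambda$ of $P_w$ we have $A_{w'}(x\lambda)\leq H(x)=A_w(x\lambda)$. Thus $A_{w'}\leq A_w$ on $P_w$, and $F=A_w$ on $P_w$. In particular, $F$ is finite on $P$ and $F(x\lambda)=H(x)$ for all $x$. It is convex because it is a supremum of affine functions.

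The set $D_w=\{p\in P\mid F(p)=A_w(p)\}$ is convex and contains $P_w$, so it has dimension $n$. If $p\in D_w$ is generic, then the inequality $A_w(p)<A_{w'}(p)$ in Corollary \ref{cor:walk} is impossible, and so $p\in P_w$. By density, $D_w=P_w$. This proves \eqref{it:regular}. Part \eqref{it:ineq} follows from \eqref{eq:A} and Lemma \ref{lem:orbit}\eqref{it:extreme}.

Finally, let $w\neq w'$. By \eqref{it:regular}, $P_w\cap P_{w'}$ is the zero set in $P_w$ of the affine function $A_w-A_{w'}$, which is nonnegative on $P_w$. So it is a face of $P_w$, and likewise of $P_{w'}$. If it had dimension $n$, then $A_w=A_{w'}$ and $P_w=P_{w'}$. This is impossible, because the two polytopes have different vertex sets. This proves \eqref{it:cover}.
\end{proof}

The systems $d^w$ and the slopes $\eta_w$ were defined without reference to $\lambda$. The theorem has the following consequence for them.

\begin{cor}\label{cor:components}
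For all $w\in\cA$ and all $i$, the function $d_i^w$ is nonnegative. The restrictions of the $\eta_w$, for $w\in\cA$, to $\sum_i\R\alpha_i$ are pairwise distinct.
\end{cor}

\begin{proof}
We have $\sum_i\lambda_id_i^w\geq0$ for all positive $\lambda_1,\dots,\lambda_n$, which gives the first claim. For the second, fix a dominant regular $\lambda$. If $\eta_w$ and $\eta_{w'}$ have the same restriction, then $A_w-A_{w'}$ is constant on $E$. It is nonnegative on $P_w$ and nonpositive on $P_{w'}$, so it is zero. Then $P_w=P_{w'}$, and $w=w'$.
\end{proof}

\subsection{Singular weights}

\begin{thm}\label{thm:singular}
Let $\lambda$ be dominant, and let $J=\{i\mid\lambda_i=0\}$. Suppose that $W_J$ is finite and that $P(\lambda)$ has dimension $n$. Then the polytopes $P_w(\lambda)$ of dimension $n$ form a locally finite subdivision of $P(\lambda)$. They are the maximal domains of linearity of the convex function $F=\sup_{w\in\cA}A_w$.
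\end{thm}

\begin{proof}
Let $N$ be the length of the longest element of $W_J$. In a reduced expression, any $N+1$ consecutive letters include one with index outside $J$. By \eqref{eq:depth}, $\langle\lambda-x\lambda,\gamma\rangle$ therefore tends to infinity with $\ell(x)$. In particular, the family $(P_w(\lambda))_{w\in\cA}$ is locally finite.

We show that this family covers $P(\lambda)$. Let $p=\sum_xt_x\,x\lambda$ be a finite convex combination. For $0<\varepsilon\leq1$, put $\lambda^\varepsilon=\lambda+\varepsilon\sum_i\omega_i$ and $p^\varepsilon=\sum_xt_x\,x\lambda^\varepsilon$. By Theorem \ref{thm:main}, $p^\varepsilon\in P_w(\lambda^\varepsilon)$ for some $w\in\cA$ depending on $\varepsilon$. By \eqref{eq:depth} and \eqref{eq:edge},
\[
\langle\lambda-w\lambda,\gamma\rangle\leq\langle\lambda^\varepsilon-w\lambda^\varepsilon,\gamma\rangle\leq\langle\lambda^\varepsilon-p^\varepsilon,\gamma\rangle .
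\]
The right side is bounded independently of $\varepsilon$, so only finitely many $w$ occur. Letting $\varepsilon$ tend to $0$, we find that $p\in P_w(\lambda)$ for one of them. By local finiteness, the members of dimension $n$ already cover $P(\lambda)$.

By Corollary \ref{cor:components}, Proposition \ref{prop:vanish} and \eqref{eq:A}, we have $A_{w'}\leq A_w$ on $P_w(\lambda)$ for all $w,w'\in\cA$. So $F=A_w$ on $P_w(\lambda)$. Suppose that $P_w(\lambda)$ has dimension $n$, and let $D_w\supset P_w(\lambda)$ be the convex subset of $P(\lambda)$ on which $F=A_w$. For $w'\neq w$, the function $A_w-A_{w'}$ vanishes on $D_w\cap P_{w'}(\lambda)$, and it is nonconstant on $E$ by Corollary \ref{cor:components}. Hence a dense subset of $D_w$ lies in no $P_{w'}(\lambda)$ with $w'\neq w$. This subset lies in $P_w(\lambda)$, so $D_w=P_w(\lambda)$.

It follows, as in the proof of Theorem \ref{thm:main}, that two of these polytopes meet in a common face. The face is proper because $A_w-A_{w'}$ is nonconstant.
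\end{proof}

\end{document}
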